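# Connected Vertex Cover and Connected Feedback Vertex Set in graphs with no long induced path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve weighted Connected Vertex Cover in time $n^{O(\log^2 n)}$ on $P_t$-free graphs for every fixed $t$, and in polynomial time on $P_6$-free graphs. This answers two questions of Johnson, Paesani and Paulusma. We also show that Connected Feedback Vertex Set is polynomial-time solvable on $P_5$-free graphs and NP-complete on $P_6$-free graphs.

## 1. Introduction

A graph is *$H$-free* if it has no induced copy of $H$, and $P_t$ is the path on $t$ vertices. For a graph class $\Pi$, the problem *$\Pi$-Deletion* asks for a smallest set $S$ with $G-S\in\Pi$. *Connected $\Pi$-Deletion* also requires $G[S]$ to be connected. Edgeless graphs, forests and bipartite graphs give Connected Vertex Cover (CVC), Connected Feedback Vertex Set (CFVS) and Connected Odd Cycle Transversal (COCT), respectively. In the weighted versions, vertices have nonnegative integer weights $w$.

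### Previous results

Without connectivity, Vertex Cover and Feedback Vertex Set are polynomial-time solvable on $P_6$-free graphs [13, 8]. They are solvable in time $n^{O(\log^2 n)}$ on $P_t$-free graphs [11, 19, 12].

Much less was known for the connected problems.

- All three are NP-complete on $H$-free graphs unless $H$ is a linear forest (a disjoint union of paths). They are polynomial-time solvable on $sP_2$-free graphs. See Chiarelli et al. [7].
- CVC is polynomial-time solvable on $(sP_1+P_5)$-free graphs, by Johnson, Paesani and Paulusma [14].
- CFVS and COCT are polynomial-time solvable on $P_4$-free and $(sP_1+P_3)$-free graphs, and COCT is NP-complete on $P_6$-free graphs, by Dabrowski et al. [10]. They record CFVS on $P_t$-free graphs as open for every $t\ge5$.

Johnson, Paesani and Paulusma asked two questions. What is the complexity of CVC on $P_6$-free graphs? Is CVC NP-complete on $P_t$-free graphs for some $t$? Le and Le [16] describe the second as a long-standing open problem.

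### New results

**Theorem 1.** For every fixed $t$, weighted CVC can be solved in time $n^{O(\log^2 n)}$ on $P_t$-free graphs.

Every linear forest is an induced subgraph of a path. So, unless all of NP has quasi-polynomial algorithms, *CVC is NP-complete on $H$-free graphs if and only if $H$ is not a linear forest.*

**Theorem 2.** Weighted CVC can be solved in polynomial time on $P_6$-free graphs.

We do not obtain polynomial time for $t\ge7$. By adding a universal vertex, that would give polynomial time for Vertex Cover on $P_7$-free graphs, which to our knowledge is open.

**Theorem 3.** Let $\Pi$ have bounded chromatic number. If weighted $\Pi$-Deletion is polynomial-time solvable on $P_5$-free graphs, then so is weighted Connected $\Pi$-Deletion.

The hypothesis holds for forests and for graphs of treewidth at most $k$ [1], and for bipartite graphs [2].

**Theorem 4.** Let $\Pi$ be closed under subgraphs and disjoint unions. Suppose it contains all stars but not all complete bipartite graphs. Then unweighted Connected $\Pi$-Deletion is NP-hard on 3-colourable $P_6$-free graphs.

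This covers forests, planar graphs, and graphs of treewidth at most $k$ for each $k\ge1$. Together with [7, 10], Theorems 3 and 4 give a dichotomy: *for connected $H$, both CFVS and COCT are polynomial-time solvable on $H$-free graphs if $H$ is a path on at most five vertices, and NP-complete otherwise.*

### Method

We build on the technique that Kern and Paulusma [15] used for Longest Path Contractibility. Vertices known to lie in one connected part of a solution are joined by a guessed short path and contracted. What remains is analysed through the private neighbours of a minimal cover. Contraction was also used for CVC in [14]. The technique rests on the following fact.

**Contraction Lemma** (see [15]). Contracting an edge of a $P_t$-free graph gives a $P_t$-free graph.

For Theorem 1, we show that one contraction or deletion step can always destroy a constant fraction of the induced paths, suitably weighted. For Theorem 2, we use private neighbours to show that three cutsets describe all the connectivity information of a partial solution.

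**Notation.** We identify components with their vertex sets. $N[X]$ is the closed neighbourhood of $X$, and $N(X)=N[X]\setminus X$. A *path through $B$* has all its internal vertices in $B$.

For CVC we may delete isolated vertices. If nothing remains, the answer is the empty set. If several components remain, there is no solution. So we assume that the input to CVC is connected and has $n\ge2$ vertices.

## 2. Proof of Theorem 1

We use the following consequence of Gyárfás's path argument (see [19]).

**Separator Theorem.** Every $P_t$-free graph $G$ has a set $Q$ of at most $t$ vertices such that each component of $G-N[Q]$ has at most $|V(G)|/2$ vertices.

### 2.1 Rooted instances

An *instance* is a triple $(G,M,R)$ with $M,R\subseteq V(G)$. A *solution* is a vertex cover $S\supseteq R$ such that every component of $G[S]$ meets $M$. One should think of $M$ as the neighbourhood of a root onto which part of the cover has been contracted.

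The connected vertex covers containing a vertex $r$ are the solutions of $(G,\{r\},\{r\})$. An instance can be solved separately on each component of $G$.

A *move* is a pair $(K,J)$ of disjoint vertex sets such that every component of $G[K]$ meets $M$, and $J$ is independent and disjoint from $R$. A solution $S$ *obeys* the move if $K\subseteq S$ and $J\cap S=\emptyset$. The move contracts $K$ onto the root and discards $J$, producing
$$G'=G-(K\cup J),\qquad M'=(M\cup N(K))\cap V(G'),\qquad R'=(R\cup N(J))\cap V(G').$$

**Lemma 5.** The solutions obeying $(K,J)$ are exactly the sets $K\cup S'$, where $S'$ is a solution of $(G',M',R')$.

*Proof.* For $S'\subseteq V(G')$, the set $K\cup S'$ is a vertex cover containing $R$ if and only if $S'$ is a vertex cover of $G'$ containing $R'$.

A path in $G[K\cup S']$ from a vertex of $S'$ to $M$ reaches $M'$ before it enters $K$. Conversely, a path in $G[S']$ ending in $M'$ either ends in $M$ or can be continued through $K$ to $M$. ∎

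### 2.2 Moves that make progress

Let $G=(V,E(G))$ be a connected $P_t$-free graph with $m\le n$ vertices. Following [19], let $\mathcal P_{ab}$ be the set of induced paths from $a$ to $b$. For $a=b$ it consists of the one-vertex path. All these sets can be listed in time $n^{O(t)}$.

Choose $(a,b)\in V^2$ uniformly, and then choose $P\in\mathcal P_{ab}$ uniformly. Put $p(v)=\Pr[v\in P]$ and $p(X)=\sum_{v\in X}p(v)$. Since $P$ has fewer than $t$ vertices,
$$p(V)<t,\qquad p(X)/t\le\Pr[P\text{ meets }X]\le p(X).\tag{1}$$
Set $\varepsilon=1/(32t^2)$ and $\delta=\varepsilon^2/(4t)$.

**Lemma 6.** In polynomial time we can find a nonempty set $C$ such that $p(N[v]\cap C)\ge\varepsilon$ for all $v\in C$.

*Proof.* Let $W=\{v:p(N[v])\ge1/(4t)\}$. Apply the Separator Theorem to $G-W$ to obtain $Q$. Every component of $G-(W\cup N[Q])$ has at most $m/2$ vertices, so $P$ meets $W\cup N[Q]$ with probability at least $1/2$. Since $Q$ avoids $W$, we have $p(N[Q])\le1/4$. Hence $p(W)\ge1/4$.

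Define $f(C)=\sum_{v\in C}p(v)\,p(N[v]\cap C)$. Then $f(V)\ge1/(16t)$. Start with $C=V$ and repeatedly delete a vertex $v$ with $p(N[v]\cap C)<\varepsilon$. Such a deletion lowers $f$ by at most $2\varepsilon p(v)$. The total loss is less than $2\varepsilon t=1/(16t)$, so the final set is nonempty. ∎

**Lemma 7.** Given $(G,M,R)$, in time $n^{O(t)}$ we can list moves $(K,J)$, each with $p(K\cup J)\ge\delta$, such that every solution obeys one of them.

*Proof.* Take $C$ from Lemma 6. For each $Y\in\{C\}\cup\{N(x)\cap C:x\in C\}$, put
$$Z_Y=\{z\in V: p(N[z]\cap Y)\ge\varepsilon\,p(Y)/(2t)\}.$$
Consider the following pairs:

1. $(\emptyset,\{x\})$, for each $x\in V$;
2. $(\emptyset,Z_Y)$, for each $Y$;
3. $(V(L)\cup(N[z]\cap Y),\emptyset)$, for each $Y$, each $z\in Z_Y$, and each induced path $L$ from $z$ to a vertex of $M$.

Keep those that are moves and satisfy $p(K\cup J)\ge\delta$.

Let $S$ be a solution. If some $x\notin S$ has $p(x)\ge\varepsilon/2$, then $S$ obeys a listed move of type 1. Assume there is no such $x$.

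If $C\subseteq S$, take $Y=C$. Otherwise take $Y=N(x)\cap C$ for some $x\in C\setminus S$. In both cases $Y\subseteq S\cap C$ and $p(Y)\ge\varepsilon/2$. Double counting gives
$$\varepsilon\,p(Y)\le\sum_{y\in Y}p(y)\,p(N[y])=\sum_{z\in V}p(z)\,p(N[z]\cap Y)\le p(Z_Y)\,p(Y)+\varepsilon\,p(Y)/2.$$
Thus $p(Z_Y)\ge\varepsilon/2$.

If $Z_Y\cap S=\emptyset$, then $S$ obeys a listed move of type 2. Otherwise choose $z\in Z_Y\cap S$ and a shortest path $L$ in $G[S]$ from $z$ to $M$. The set $K=V(L)\cup(N[z]\cap Y)$ is connected, meets $M$, and lies in $S$. Moreover $p(K)\ge\varepsilon p(Y)/(2t)\ge\delta$. So $S$ obeys a listed move of type 3. ∎

### 2.3 The algorithm

On a connected instance, try every move from Lemma 7. Solve each component of the resulting instance recursively. Return the lightest solution found, or report that there is none. Lemmas 5 and 7 prove correctness. Each call takes time $n^{O(t)}$, excluding its $n^{O(t)}$ recursive calls.

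To bound the depth, we use a variant of the potential of [19]. Let $h(k)=\sum_{i=1}^k1/i$ and
$$\Phi(G)=\sum_{(a,b)\in V^2}h(|\mathcal P_{ab}|).$$
Then $0\le\Phi(G)\le m^2(1+t\ln n)$. Note that $h(k)-h(k-j)\ge j/k$. So if $G''$ is a component left by a listed move, (1) gives
$$\Phi(G)-\Phi(G'')\ge m^2\Pr[P\text{ meets }K\cup J]\ge m^2\delta/t.$$

Along one branch of the recursion, consider the calls with $2^{j-1}<m\le2^j$. The first has potential at most $4^j(1+t\ln n)$, and each step lowers the potential by at least $4^{j-1}\delta/t$. Hence there are $O(\log n)$ such calls for each $j$. The depth is $O(\log^2 n)$, and the total time is $n^{O(\log^2 n)}$.

Running the algorithm on $(G,\{r\},\{r\})$ for every $r$ proves Theorem 1. ∎

## 3. Proof of Theorem 2

Throughout this section, $G$ is a connected $P_6$-free graph with vertex set $V$.

### 3.1 Known tools

A *minimal triangulation* of $G$ is an edge-minimal chordal supergraph on $V$. A *potential maximal clique* (PMC) is a maximal clique of some minimal triangulation. PMCs can be recognised in polynomial time [4]. Neighbourhoods below are taken in $G$.

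**(F1)** (Grzesik, Klimošová, Pilipczuk and Pilipczuk [13, Theorem 2].) For a $P_6$-free graph, one can compute in polynomial time a family $\mathcal F$ of PMCs with the following property. For every independent set $I$, there is a minimal triangulation whose maximal cliques all belong to $\mathcal F$ and each contain at most one vertex of $I$. (Apply their theorem to a maximal independent superset of $I$.)

**(F2)** ([4]; see [13, Section 2].) Let $\Omega$ be a PMC. Any two nonadjacent vertices of $\Omega$ have neighbours in a common component of $G-\Omega$. For every component $A$ of $G-\Omega$, there is a component $B\ne A$ of $G-N(A)$ with $N(B)=N(A)$.

**(F3)** ([4].) Let $\Omega$ be a maximal clique of a minimal triangulation $G^+$, and let $A$ be a component of $G-\Omega$. Then $G^+$ has a maximal clique $\Omega'$ with $N(A)\subsetneq\Omega'\subseteq N[A]$.

**(F4)** Bipartite $P_6$-free graphs have bounded clique-width [17]. On graphs of bounded clique-width, a heaviest vertex set satisfying a fixed $\mathrm{MSO}_1$ formula can be found in polynomial time [9, 18]. In particular, given a hypergraph with a $P_6$-free incidence graph, we can find a heaviest vertex set containing no hyperedge.

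Let $\mathcal K=\{\Omega\setminus O:\Omega\in\mathcal F,\ |O|\le1\}$. Every clique of $G$ lies in a maximal clique of each triangulation. So (F1) gives a clique–stable set separator, as in [5]:

**(F5)** If a clique $D$ is disjoint from an independent set $I$, then some $K\in\mathcal K$ contains $D$ and avoids $I$.

### 3.2 Barriers

Call $I$ *feasible* if it is independent and $G-I$ is connected. We seek a heaviest feasible set, since its complement is a lightest connected vertex cover. Replacing $w(v_i)$ by $2^nw(v_i)+2^{i-1}$ for $i=1,\dots,n$, we may assume that distinct vertex sets have distinct weights.

A *cutset* is a set whose deletion leaves at least two components. A *barrier* is an inclusion-minimal cutset that is independent. Barriers are nonempty. By minimality, if $E$ is a barrier, then
$$N(Z)=E\quad\text{for every component }Z\text{ of }G-E.\tag{2}$$

**Lemma 8.** An independent set $I$ is feasible if and only if it contains no barrier.

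*Proof.* If $I$ is a cutset, it contains a barrier. Conversely, let $E\subseteq I$ be a barrier. By (2), a vertex of $E$ has neighbours in two components of $G-E$. These neighbours are outside $I$, so $G-I$ is disconnected. ∎

**Lemma 9.** All barriers can be listed in polynomial time.

*Proof.* Let $E$ be a barrier, and let $A,B$ be two components of $G-E$. Let $D\subseteq B$ be a minimal connected set with $E\subseteq N(D)$. We claim that $D$ is a clique or has three vertices.

Suppose that $D$ is not a clique. By minimality, every non-cut vertex $q$ of $G[D]$ has a *private neighbour* $e_q\in E$, whose only neighbour in $D$ is $q$. Take a shortest path between two vertices at maximum distance in $G[D]$, and let $Q=q_1q_2q_3$ be its initial segment. Then $q_1$ is a non-cut vertex.

If $D\ne V(Q)$, a vertex $q$ farthest from $Q$ in $G[D]$ is a non-cut vertex outside $Q$. Contract $A$ to a vertex $a$. Now $e_q\,a\,e_{q_1}\,q_1q_2q_3$ is an induced $P_6$, contradicting the Contraction Lemma. This proves the claim.

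If $|D|=3$, put $D^*=D$. Otherwise use (F5) to choose $K\in\mathcal K$ containing $D$ and avoiding $E$, and let $D^*$ be the component of $G[K]$ containing $D$. In both cases $D\subseteq D^*\subseteq B$. So $A$ is a component of $G-N[D^*]$, and $E=N(A)$.

There are polynomially many candidates for $(D^*,A)$. For each, we test whether $N(A)$ is a barrier. ∎

**Lemma 10.** Let $E_1,\dots,E_k$ be barriers, with $k\ge2$, and let $T\subseteq\bigcup_iE_i$ be independent. Suppose that no $E_i$ meets $N(T)$ and that the sets $E_i\cap T$ are pairwise incomparable under inclusion. Then there are components $Z_i$ of $G-E_i$ such that, whenever $i\ne j$ and $a\in T\cap(E_i\setminus E_j)$,
$$Z_i\subseteq N(a)\qquad\text{and}\qquad N[a]\cap N[Z_j]=\emptyset.$$
In particular, the sets $Z_i$ avoid $T$ and are pairwise disjoint and nonadjacent.

*Proof.* Take such $i,j,a$, and choose $a'\in T\cap(E_j\setminus E_i)$. Then $N[a']$ lies in one component $R$ of $G-E_i$, and $N[a]$ lies in one component $R'$ of $G-E_j$.

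There is an induced $P_4$ that starts at $a$ and has its other vertices in $R$. To see this, take a shortest path from $a$ to $a'$ through $R$. It has at least three vertices, and we are done if it has more. If it is $aza'$, use (2) to append a neighbour $x$ of $a'$ in a component of $G-E_j$ other than $R'$. Then $x\in R$, and $x$ is nonadjacent to $a$ and $z$ because both lie in $R'$.

Let $Z\ne R$ be a component of $G-E_i$. If $Z\not\subseteq N(a)$, then by (2) and connectivity there is an induced path $x_1x_2a$ with $x_1,x_2\in Z$. This extends the $P_4$ to an induced $P_6$. Hence $Z\subseteq N(a)$, and so $Z$ avoids $T$.

Thus $R$ is the unique component of $G-E_i$ meeting $T$. In particular it depends only on $i$. Let $Z_i$ be any other component. We have shown that $Z_i\subseteq N(a)$. Finally, $N[a]\subseteq R'$, and $R'$ is disjoint from $N[Z_j]=Z_j\cup E_j$. ∎

**Lemma 11.** Let $T$ be independent, and let $\mathcal G$ be a family of barriers that avoid $N(T)$. In polynomial time we can find a heaviest $X\subseteq T$ containing none of the sets $E\cap T$ with $E\in\mathcal G$, or decide that there is no such $X$.

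*Proof.* If some $E\cap T$ is empty, there is no such $X$. Otherwise keep one barrier for each inclusion-minimal set $E\cap T$, obtaining $E_1,\dots,E_k$. The case $k\le1$ is trivial.

Vertices of $T$ outside $\bigcup_iE_i$ are unconstrained. Put them in $X$ and remove them from $T$. Now Lemma 10 applies. In $G[T\cup\bigcup_iZ_i]$, contract each $Z_i$ to a vertex. By (2), the result is the incidence graph of the hypergraph with edges $E_i\cap T$. It is $P_6$-free by the Contraction Lemma, so (F4) applies. ∎

### 3.3 Three barriers describe a partial solution

A *piece* is a pair $(A,O)$ with $A\subseteq V$, $O\subseteq N(A)$ and $|O|\le1$. Relative to a piece, we make three definitions.

- A *partial solution* is a set $J\subseteq A$ such that $J\cup O$ is feasible.
- A barrier $E$ is *relevant* if $E\cap N(A)\subseteq O$ and $E\cup O$ is independent.
- The *residue* of $J\subseteq A$ is the family
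$$\operatorname{Res}(J)=\{E\setminus N[A]: E\text{ is relevant and }E\cap A\subseteq J\}.$$

By Lemma 8, if $J\cup O$ is independent, then $J$ is a partial solution exactly when $\emptyset\notin\operatorname{Res}(J)$.

From now on, $I$ denotes the unique heaviest feasible set.

**Lemma 12.** Let $(A,O)$ be a piece with $O=I\cap N(A)$. Then $I\cap A$ is the heaviest partial solution $J$ with $\operatorname{Res}(J)\subseteq\operatorname{Res}(I\cap A)$.

*Proof.* By Lemma 8, $I\cap A$ is a partial solution. For any $J$ as in the statement, $I'=(I\setminus A)\cup J$ is independent.

Suppose that $I'$ contains a barrier $E$. Then $E$ is relevant and $E\cap A\subseteq J$. So there is a relevant barrier $E'$ with $E'\cap A\subseteq I$ and $E'\setminus N[A]=E\setminus N[A]\subseteq I$. Also $E'\cap N(A)\subseteq O\subseteq I$. Thus $E'\subseteq I$, a contradiction.

Hence $I'$ is feasible, and $w(J)\le w(I\cap A)$. ∎

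**Lemma 13.** Let $\Omega$ be a PMC, and let $A$ be a union of components of $G-\Omega$, each with at least two vertices. For every partial solution $J$ of a piece $(A,O)$, there is a union $U$ of at most three barriers with $\operatorname{Res}(J)=\operatorname{Res}(U\cap A)$.

*Proof.* For each member of $\operatorname{Res}(J)$, choose one barrier witnessing it. Among these witnesses, take a minimal subfamily $E_1,\dots,E_k$ that covers the same vertices of $A$, and let $U$ be its union. Then $U\cap A\subseteq J$, and every chosen witness $E$ has $E\cap A\subseteq U$. So $\operatorname{Res}(U\cap A)=\operatorname{Res}(J)$.

Suppose for a contradiction that $k\ge4$. By minimality, each $E_i\cap A$ has a vertex $a_i$ in no other $E_j$. Put $T=\{a_1,\dots,a_k\}$. Each set $E_i\cap N[A]$ lies in the independent set $J\cup O$, which contains $T$. So $E_i$ avoids $N(T)$. Lemma 10 gives components $Z_i$ of $G-E_i$ with
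$$Z_i\subseteq N(a_i)\subseteq N[A],\qquad N[a_i]\cap N[Z_j]=\emptyset\quad(i\ne j).\tag{3}$$

*Step 1: at most one $Z_i$ meets $A$.*

Suppose that $Z_1$ and $Z_2$ both do. The barriers $E_1,E_2$ witness different members of the residue, so by symmetry there is $b\in E_1\setminus(E_2\cup N[A])$. This vertex has a neighbour in $Z_1$ but none in $Z_1\cap A$. Hence there is an induced path $xyb$ with $x,y\in Z_1$.

Choose $x'\in Z_2\cap A$. By (3), it lies in a component $R\ne Z_1$ of $G-E_1$. It is not adjacent to $b$.

Nor do $b$ and $x'$ have a common neighbour $c$. Such a vertex would lie in $Z_2\cup E_2$. Since $b\notin N[Z_2]$, it would lie in $E_2$. Since $x'\in A$ and $b\notin N[A]$, it would lie in $N(A)$. Thus $c\in O$, contradicting the independence of $E_1\cup O$.

So a shortest path from $b$ to $x'$ through $R$ has at least four vertices. Prepending $x,y$ gives an induced path on at least six vertices, a contradiction.

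We may therefore assume that $Z_1,Z_2,Z_3\subseteq N(A)\subseteq\Omega$. For $i\le3$, choose $y_i\in Z_i$. Let $A_i$ be the component of $G-\Omega$ containing $a_i$, and let $z_i$ be a neighbour of $a_i$ in $A_i$. Since $z_i\notin Z_i\cup E_i$, the path $z_ia_iy_i$ is induced. By (3), for $j\ne i$ the vertex $y_j$ has no neighbour in $N[a_i]$, a set that contains $z_i$, $a_i$ and $y_i$.

*Step 2: $A_1=A_2=A_3$.*

Suppose that $A_1\ne A_2$. By (F2), $y_1$ and $y_2$ have neighbours in a common component $B$ of $G-\Omega$.

If $B\notin\{A_1,A_2\}$, join $y_1$ to $y_2$ by a shortest path through $B$. Then $z_1a_1y_1\cdots y_2a_2$ is induced and has at least six vertices.

Otherwise, by symmetry, $B=A_1$. A shortest path from $y_2$ to $a_1$ through $A_1$ has at least four vertices, by (3). Prepending $z_2,a_2$ again gives an induced path on at least six vertices. Both cases are impossible.

*Step 3: the final contradiction.*

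By (F2), there is a component $B\ne A_1$ of $G-N(A_1)$ with $N(B)=N(A_1)$. This set contains $y_1,y_2,y_3$. Use shortest paths through $B$ to join these vertices.

- If $z_1$ and $a_2$ are nonadjacent, then $z_1a_1y_1\cdots y_2a_2$ is induced.
- If they are adjacent, then $a_2z_1a_1y_1\cdots y_3$ is induced.

Either path has at least six vertices, a contradiction. ∎

The conclusion of Lemma 13 also holds for the piece $(V,\emptyset)$, with $U=\emptyset$, because there every partial solution has the empty family as its residue.

For each of these pieces, let $\mathfrak R(A,O)$ consist of those families $\operatorname{Res}(U\cap A)$ that do not contain $\emptyset$, where $U$ ranges over unions of at most three barriers. By Lemma 9, this list is computable in polynomial time. It contains the residue of every partial solution.

### 3.4 The algorithm

We use dynamic programming over PMCs, as in [4, 13], with residues as states.

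To *reduce* a list of subsets of $A$ for a piece $(A,O)$, discard those that are not partial solutions, and keep only the heaviest set for each residue. For the pieces just considered, reduced lists have polynomial size. By Lemma 12,
$$\text{if }O=I\cap N(A),\text{ then reducing never discards }I\cap A.\tag{4}$$

A *block* is either $V$, or a component with at least two vertices of $G-\Omega$ for some $\Omega\in\mathcal F$. We process the blocks $A$ in order of increasing size. For each piece $(A,O)$ we compute a reduced list $\operatorname{Tab}(A,O)$ as follows.

Try every $\Omega\in\mathcal F$ with $N(A)\subsetneq\Omega\subseteq N[A]$, and every $O'\subseteq\Omega$ with $|O'|\le1$ and $O'\cap N(A)=O$. The components of $G[A\setminus\Omega]$ are components of $G-\Omega$. Let $A_1,\dots,A_m$ be those with at least two vertices; these are smaller blocks. Let $T$ be the union of the one-vertex components that have no neighbour in $O'$. Perform two steps.

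**Step A.** Put $L_0=\{\emptyset\}$ and $B_j=A_1\cup\dots\cup A_j$. For $j=1,\dots,m$, obtain $L_j$ by reducing
$$\{J\cup J':J\in L_{j-1},\ J'\in\operatorname{Tab}(A_j,O'\cap N(A_j))\}$$
for the piece $(B_j,O'\cap N(B_j))$. Lemma 13 applies to this piece.

**Step B.** Consider each $J\in L_m$ and each $\mathcal R\in\mathfrak R(A,O)$. Relevance and residues now refer to $(A,O)$. For $X\subseteq T$, write $J_X=J\cup(O'\cap A)\cup X$. Find the heaviest $X$ with $\operatorname{Res}(J_X)\subseteq\mathcal R$, if there is one, and output $J_X$.

The set $J_X\cup O=J\cup O'\cup X$ is independent and $\emptyset\notin\mathcal R$. So every output is a partial solution.

To implement Step B, let $\mathcal G$ consist of the relevant barriers $E$ with
$$E\cap A\subseteq J\cup O'\cup T\qquad\text{and}\qquad E\setminus N[A]\notin\mathcal R.$$
Then $\operatorname{Res}(J_X)\subseteq\mathcal R$ if and only if $X$ contains no set $E\cap T$ with $E\in\mathcal G$. Every $E\in\mathcal G$ has $E\cap\Omega\subseteq O'$, whereas $N(T)\subseteq\Omega\setminus O'$. So Lemma 11 applies.

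Finally, $\operatorname{Tab}(A,O)$ is obtained by reducing the list of all outputs, over all choices of $\Omega$ and $O'$. The total running time is polynomial.

**Correctness.** Let $G^+$ be the triangulation given by (F1) for $I$. Call a block *good* if it is $V$, or a component of $G-\Omega$ for a maximal clique $\Omega$ of $G^+$. Every good block $A$ has $|I\cap N(A)|\le1$. We show by induction on $|A|$ that
$$I\cap A\in\operatorname{Tab}(A,I\cap N(A)).$$

By (F3), $G^+$ has a maximal clique $\Omega$ with $N(A)\subsetneq\Omega\subseteq N[A]$. For $A=V$, any maximal clique will do. The algorithm tries this $\Omega$ together with $O'=I\cap\Omega$.

The blocks $A_j$ are good. By induction and (4), $I\cap B_j\in L_j$ for all $j$. So Step B tries $J=I\cap B_m$ and $\mathcal R=\operatorname{Res}(I\cap A)$. The choice $X=I\cap T$ is allowed and gives $J_X=I\cap A$. By Lemma 12 it is the heaviest choice, and by (4) it survives the last reduction.

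Thus $I$ is the heaviest member of $\operatorname{Tab}(V,\emptyset)$, which proves Theorem 2. ∎

## 4. Proof of Theorem 3

Bacsó and Tuza [3] proved that every connected $P_5$-free graph has a dominating set that is a clique or induces a $P_3$.

Let $G$ be $P_5$-free, and suppose that all graphs in $\Pi$ are $q$-colourable. The case $G\in\Pi$ is trivial, and can be detected by the assumed algorithm with unit weights. Compute the family $\mathcal K$ of (F5). Call a nonempty connected set $B$ a *candidate* if it has three vertices or is an intersection of $q$ members of $\mathcal K$. There are polynomially many candidates.

We claim that every nonempty connected set $S$ with $G-S\in\Pi$ satisfies $B\subseteq S\subseteq N[B]$ for some candidate $B$. Let $D$ be a dominating clique or $P_3$ of $G[S]$. If it is a $P_3$, take $B=D$.

Otherwise partition $V(G)\setminus S$ into independent sets $I_1,\dots,I_q$. Choose $K_i\in\mathcal K$ containing $D$ and avoiding $I_i$, and put $B=\bigcap_iK_i$. Then $D\subseteq B\subseteq S\subseteq N[D]$. So $B$ is connected, and the claim follows.

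Conversely, if $B$ is a candidate, every set between $B$ and $N[B]$ is connected. To find the lightest such deletion set, solve weighted $\Pi$-Deletion on $G-B$, giving weight $w(V(G))+1$ to every vertex outside $N[B]$. Reject $B$ if the optimum uses such a vertex. Otherwise add $B$ to the optimum. The best result over all candidates is optimal. ∎

## 5. Proof of Theorem 4

Let $h\ge1$ be the largest integer such that $K_{h,N}\in\Pi$ for all $N$. Fix $N_0$ with $K_{h+1,N_0}\notin\Pi$. For forests, we can take $h=1$ and $N_0=2$.

We reduce from 3-SAT. As in the Brouwer–Veldman graph [6] used in [15], a complete bipartite subgraph keeps induced paths short.

**Construction.** For each variable $x$, create a group of two vertices labelled $x$ and $\neg x$. For each clause, create a group with one labelled vertex for each of its literals. A vertex of a variable group and a vertex of a clause group *conflict* if their labels are opposite.

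Each clause vertex is in exactly one conflict, so the conflicts form a star forest. The formula is satisfiable if and only if we can choose one labelled vertex from every group with no two in conflict.

Add $h-1$ unlabelled vertices to each group. Call the groups $U_1,\dots,U_m$, where we may assume $m\ge2$, and let $U$ be their union. Add the following vertices.

- A set $Y$ consisting of a vertex $r$ adjacent to all of $U$ and, for each conflict, a vertex adjacent to the two conflicting vertices.
- For each $i$, a set $C_i$ of $N_0+|U|+|Y|$ vertices, each adjacent to all of $U_i\cup Y$.

There are no other edges. Let $G$ be this graph, let $C=\bigcup_iC_i$, and set $k=|U|+|Y|-hm$. The sets $U,Y,C$ are independent, so $G$ is 3-colourable.

**The graph is $P_6$-free.** Let $P$ be an induced path.

- If $P$ meets both $Y$ and $C$, its vertices in $Y\cup C$ induce a complete bipartite graph. They therefore form a subpath on at most three vertices. As $U$ is independent, $P$ has at most one further vertex at each end.
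- If $P$ avoids $Y$, it lies in a complete bipartite graph $G[U_i\cup C_i]$.
- If $P$ avoids $C$ and contains $r$, it alternates between $U$ and $Y$ and has at most two vertices in $U$.
- If $P$ avoids $C\cup\{r\}$, it lies in a star with each edge subdivided once.

In every case $P$ has at most five vertices.

**A satisfying assignment gives a solution.** Take a conflict-free choice. Let $F$ consist of the chosen vertices, the unlabelled vertices of $U$, and $C$. Then $G[F]$ is a disjoint union of graphs $K_{h,N}$, so it belongs to $\Pi$.

The set $S=V(G)\setminus F$ has size $k$. It is connected, because $r$ is adjacent to all of $S\cap U$ and every other vertex of $Y$ has a neighbour in $S\cap U$.

**A solution gives a satisfying assignment.** Let $S$ be connected, with $|S|\le k$ and $G-S\in\Pi$. Put $F=V(G)\setminus S$. Then $F$ contains at least $N_0$ vertices of each $C_i$. Since $G[F]$ has no subgraph $K_{h+1,N_0}$,
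$$|F\cap U_i|+|F\cap Y|\le h\qquad\text{for every }i.$$
Summing these inequalities gives
$$k\ge|S|=|S\cap C|+|U|+|Y|-|F\cap U|-|F\cap Y|\ge k+|S\cap C|+(m-1)|F\cap Y|.$$
Hence $S\cap C=\emptyset$, $Y\subseteq S$, and $|F\cap U_i|=h$ for all $i$. In particular, $F$ contains a labelled vertex from every group.

Each $y\in Y\setminus\{r\}$ has a neighbour in $S$, because $S$ is connected and contains both $y$ and $r$. This neighbour is one of the two conflicting vertices that define $y$. So $F$ contains no conflicting pair, and the formula is satisfiable. ∎
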